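# Alternately Displaced Detection for Discriminating Binary Coherent States at the Helstrom Bound Under Thermal Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal noise degrades the generalized Kennedy receiver even when its displacement and threshold are jointly optimized. In this paper, we quantify this loss and design a receiver that removes it. We first derive the exact error exponent of optimally displaced threshold detection (ODTD) and prove that it is below the quantum Chernoff exponent at every positive noise level. We then prove that, under weak noise, no Dolinar-type feedback can close this gap. Finally, we propose alternately displaced detection (ADD), which nulls the two signals in turn and applies photon-number-selective rotations to a three-level ancilla. For every noise level and every $\varepsilon>0$, ADD comes within a factor $1+\varepsilon$ of the Helstrom bound at all signal photon numbers $N_s$, using $O(1+\sqrt{N_s})$ stages. For strong signals, all rotation angles are given in closed form.

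## I. Introduction

The minimum error probability for discriminating two coherent states is the Helstrom bound [1]. Without noise, the Kennedy receiver attains its exponent [2], and the Dolinar receiver attains the bound itself by feedback [3]. Optimized displacement [4] and photon number resolution [5], [6] make the Kennedy receiver more accurate and more robust. Nonlinear and ancilla-assisted receivers for pure states have also been proposed [7]–[9].

Thermal noise makes the received states mixed. The Helstrom bound has then been approximated by perturbation theory [10] and by numerical methods [11], and feedback receivers under noise have been studied numerically [12], [13]. Yuan, Zhao, Han and Cheng [14] proved that maximum *a posteriori* detection after a displacement is a threshold test. They optimized the resulting ODTD by a heuristic search, fitted its decay rate to curves, and left a tight analytical bound open.

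To our knowledge, the strongest guarantee for an explicit sequential receiver follows from the recent work of Cheng and Liu [15]. They test the eigenvectors of the hypotheses in order of decreasing eigenvalue, and the error is at most 8 times the Helstrom bound. For coherent states in thermal noise, this takes on the order of $N_s$ displacements and nondestructive number tests in the worst case. They also locate the Helstrom bound within a factor of 2 of a harmonic mean of the Nussbaum–Szkoła distributions [16].

However, none of these results gives a receiver whose error ratio to the Helstrom bound tends to one under thermal noise. Displacements and number-selective gates are available in microwave cavities [17] and are universal [18], so some such circuit exists. The difficulty is to make it short and explicit, because the target error is exponentially small in $N_s$. The contributions of this work are as follows:

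- We derive the exact error exponent of ODTD under all the imperfections modeled in [14] (Theorem 1).
- We bound the exponent of every receiver that uses displacement, photon counting and feedback (Theorem 2).
- We propose ADD and bound its error probability at finite signal power (Theorem 3).
- As our main result, we prove that ADD attains the Helstrom bound within $1+\varepsilon$ using $O(1+\sqrt{N_s})$ stages (Theorem 4). This improves both the factor 8 and the linear worst-case depth that follow from [15].

Section II sets up the model. Section III treats ODTD and feedback, and Section IV presents ADD. Section V compares the receivers, and Section VI concludes.

## II. Binary Coherent States Under Thermal Noise

### A. Received States

The signals "$+$" and "$-$" have prior probabilities $p_1,p_0>0$. Let $\tau$ be the transmittance, $\eta$ the quantum efficiency and $N_t>0$ the number of thermal photons, as in [14]. We absorb the losses by setting

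$$
M=\beta^2=\eta\tau N_s,\qquad N=\eta N_t,\qquad q=e^{-\theta}=\frac{N}{N+1}.
$$

The noise is added once to the signal mode. With the displaced number states $|n\rangle_\pm=\hat D(\pm\beta)|n\rangle$, the received states are

$$
p_1\hat\rho_+=\sum_{n\ge0}a_n|n\rangle_+\langle n|_+,\qquad p_0\hat\rho_-=\sum_{m\ge0}b_m|m\rangle_-\langle m|_-,
$$

where $a_n=p_1(1-q)q^n$ and $b_m=p_0(1-q)q^m$. We write $s_{nm}={}_+\langle n|m\rangle_-$. Imperfect visibility and dark counts are included only in Theorem 1. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on $N$ and the priors.

### B. Helstrom Bound

Let $P_H$ be the Helstrom bound. It is attained by deciding "$+$" on a projector $\hat\Pi$. Writing ${}_+\langle n|\hat\Pi|m\rangle_-=z_{nm}$, we have

$$
P_H=\sum_{n,m}\left(a_n|s_{nm}-z_{nm}|^2+b_m|z_{nm}|^2\right)\ \ge\ H\triangleq\sum_{n,m}\frac{a_nb_m}{a_n+b_m}|s_{nm}|^2. \tag{1}
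$$

This is the harmonic-mean bound of [15]. Each term is minimized at $z_{nm}=f^*_{nm}s_{nm}$, where

$$
f^*_{nm}=\frac{a_n}{a_n+b_m}.
$$

For a single pair of nearly orthogonal pure states, this way of sharing the error is known to be asymptotically optimal [19]. ADD is designed to realize it for all relevant pairs $(n,m)$ at once.

Lemma 1 in the Appendix gives

$$
H=\sqrt{p_0p_1}\,e^{-4M(2N+1)}\sum_{d\in\mathbb Z}\frac{I_d\big(8M\sqrt{N(N+1)}\big)}{2\cosh\frac12\big(d\theta+\ln\frac{p_1}{p_0}\big)}, \tag{2}
$$

where $I_d$ is the modified Bessel function. For $M\ge1$, it also shows that $H$ is within constant factors of $M^{-1/2}e^{-E_QM}$, where

$$
E_Q=4\tanh\frac\theta4=4\big(\sqrt{N+1}-\sqrt N\big)^2
$$

is the quantum Chernoff exponent [16], [20] per received photon.

## III. Limits of Optimally Displaced Threshold Detection

### A. Jointly Optimum Threshold and Displacement

ODTD displaces the signal by $\gamma\ge0$ and decides "$+$" when the count $Z$ exceeds $K_{th}$. With visibility $\xi\in(0,1]$ and dark count $\nu$, the Laguerre distribution in [14] has the cumulant generating function

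$$
\ln\mathbb E_\pm e^{tZ}=\lambda_\pm\phi(t)-\ln\big(1-N(e^t-1)\big),\qquad t<\theta, \tag{3}
$$

where $\lambda_\pm=\beta^2+\gamma^2\pm2\xi\beta\gamma+\eta\nu$ and

$$
\phi(t)=\frac{e^t-1}{1-N(e^t-1)}=\frac{2}{\coth\frac t2-\coth\frac\theta2}=\sum_{j\ge1}(1-q)^2q^{j-1}(e^{jt}-1).
$$

Thus $Z$ is the sum of a geometric variable and an independent compound Poisson variable. In particular, $\Pr(Z>K_{th})\ge q^{K_{th}+1}$.

For $u>0$ and $0<v<\theta$, define

$$
A=\frac{-v\phi(-u)}{u+v},\qquad B=\frac{u\phi(v)}{u+v}.
$$

Strict convexity of $\phi$ gives $B>A>0$.

**Theorem 1.** *Let $P_{\rm ODTD}$ be the infimum of the error probability over $(K_{th},\gamma)$. Then $-M^{-1}\ln P_{\rm ODTD}$ converges, as $M\to\infty$, to*

$$
E_{\rm ODTD}=\sup_{u>0,\ 0<v<\theta}\left[\xi^2\frac{(A+B)^2}{B-A}-(B-A)\right]. \tag{4}
$$

*For $\xi=1$ and every $N>0$,*

$$
\frac{2}{2N+1}<E_{\rm ODTD}=\max_{u>0}\frac{8\theta}{(u+\theta)\left(\coth\frac u2+\coth\frac\theta2\right)}<E_Q. \tag{5}
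$$

*Proof.* Put $r=\gamma/\beta$ and $\mu_\pm=1+r^2\pm2\xi r$. For $K_{th}=\lfloor kM\rfloor$, Markov's inequality and (3) give the two error exponents

$$
e_+=-uk-\mu_+\phi(-u),\qquad e_-=vk-\mu_-\phi(v).
$$

For every $k$, we have $(ve_++ue_-)/(u+v)=A\mu_+-B\mu_-$, and some $k\ge0$ makes $e_+=e_-$. The maximum of $A\mu_+-B\mu_-$ occurs at $r=\xi(A+B)/(B-A)$ and equals the bracket in (4). This proves achievability.

For the converse, take any sequence of parameters and pass to a subsequence along which $r$ and $K_{th}/M$ converge in $[0,\infty]$.

First let $r$ have a finite limit, and let $K_{th}/M\to k$. If $k=0$ or $k=\infty$, one of the two errors has exponent zero. Otherwise, the Gärtner–Ellis theorem [21, Th. 2.3.6] applied to (3) bounds the two exponents from above by $\sup_ue_+$ and $\sup_ve_-$. When $\mu_-=0$, the second bound is $\theta k$ and follows instead from $\Pr(Z>K_{th})\ge q^{K_{th}+1}$. By the weighted average above, the smaller of these two suprema is at most (4).

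Next let $r\to\infty$. Since $\phi(t)=t+(2N+1)t^2/2+O(t^3)$, the variable $Y=(Z-\gamma^2)/(\beta\gamma)$ satisfies

$$
M^{-1}\ln\mathbb E_\pm e^{MsY}\to\pm2\xi s+(2N+1)s^2/2.
$$

By the same theorem, every threshold leaves one error with exponent at most $2\xi^2/(2N+1)$. This is the limit of the bracket in (4) as $u=v\to0$, so (4) is proved.

For $\xi=1$, the bracket equals $4AB/(B-A)$, which is

$$
F(u,v)=\frac{8uv}{(u+v)^2}\left[\coth\frac\theta2+\frac{u\coth\frac u2-v\coth\frac v2}{u+v}\right]^{-1}.
$$

If $u\ge v$, then $F\le2\tanh\frac\theta2=2/(2N+1)=F(\theta,\theta)$. If $u<v$, replace $(u,v)$ by $(xu,xv)$. The first factor does not change, and the derivative of the square bracket with respect to $x$ is

$$
\frac1{2(u+v)}\left[\frac{v^2}{\sinh^2(xv/2)}-\frac{u^2}{\sinh^2(xu/2)}\right]<0.
$$

Hence the supremum is approached at $v=\theta$, which gives the equality in (5). The maximum is attained because $F(u,\theta)\to0$ as $u\to0$ and as $u\to\infty$.

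At $u=\theta$, the derivative of $\ln F(u,\theta)$ is $1/(2\sinh\theta)-1/(2\theta)<0$. This gives the first inequality. Convexity of $\coth$ and concavity of $\tanh$ give

$$
F(u,\theta)\le\frac{4\theta}{u+\theta}\tanh\frac{u+\theta}4<E_Q,
$$

which is the second. ∎

Theorem 1 settles the open question in [14] at the level of the exponent. For $\xi=1$, ODTD has a larger exponent than homodyne detection at every noise level, but it is always exponentially far from the Helstrom bound. Since $v\to\theta$ corresponds to $\gamma/\beta\to1$, nulling is asymptotically optimal even when the threshold is optimized with it.

### B. Threshold Detection With Feedback

A Dolinar-type receiver spreads the pulse over $t\in[0,1]$ and chooses a bounded complex local field $\gamma(t)$ from the counts before time $t$. Given the coherent amplitude $\alpha$, photons arrive with intensity $|\alpha-\gamma(t)|^2$. Under our model, $\alpha$ is complex Gaussian with mean $\pm\beta$ and variance $N$.

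Let $P_{\rm FB}$ be the infimum of the error probability over all such receivers, and let $E_{\rm FB}=\limsup_{M\to\infty}(-M^{-1}\ln P_{\rm FB})$. The Chernoff information between Poisson means $x,y>0$ is

$$
\mathcal C(x,y)=\max_{0\le s\le1}\left[sx+(1-s)y-x^sy^{1-s}\right]=x-\bar g-\bar g\ln\frac x{\bar g},\qquad \bar g=\frac{x-y}{\ln(x/y)}, \tag{6}
$$

where $\bar g=x$ if $x=y$.

**Theorem 2.** *For every $\varrho>0$,*

$$
E_{\rm FB}\le\frac{G}{1+NG},\qquad G=\varrho^2\Big(1+\frac1N\Big)+\mathcal C\big((2+\varrho)^2,\varrho^2\big). \tag{7}
$$

*As $N\to0$, both $E_{\rm FB}$ and the exponent in (5) equal*

$$
4-\frac{4(1+\ln\theta)}{\theta}+O\Big(\frac{\ln^2\theta}{\theta^2}\Big), \tag{8}
$$

*whereas $E_Q=4-8e^{-\theta/2}+O(e^{-\theta})$.*

*Proof.* Up to a common constant, a record with count times $t_j$ has the likelihood

$$
\Lambda(\alpha)=\prod_j|\alpha-\gamma(t_j)|^2\exp\Big(-\int_0^1|\alpha-\gamma(t)|^2dt\Big).
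$$

Fix $\kappa\in(0,1]$ and put $R=\kappa^2\varrho^2M$. Let $z$ be a centered complex Gaussian variable of variance $N$, conditioned on $|z|^2\ge R$. It is circularly symmetric, so for every complex $y$,

$$
\mathbb E|z+y|^2=|y|^2+R+N,\qquad \mathbb E\ln|z+y|^2\ge\ln\max(R,|y|^2).
$$

At $\alpha=\pm\kappa\beta+z$, the logarithm of the ratio of the true density to the density of $z$ has mean $-[R+(1-\kappa)^2M]/N$. Jensen's inequality therefore gives

$$
\mathbb E_\pm\Lambda(\alpha)\ge e^{-\Gamma}\prod_jg_\pm(t_j)\exp\Big(-\int_0^1g_\pm\,dt\Big), \tag{9}
$$

where

$$
g_\pm(t)=\max\big(R,|\gamma(t)\mp\kappa\beta|^2\big),\qquad \Gamma=\frac{R+(1-\kappa)^2M}{N}+R+N.
$$

Thus the error is at least $e^{-\Gamma}$ times the error of testing between the point-process laws $\mathbb P_\pm$ with intensities $g_\pm$.

We treat this classical problem by a change of measure, as is usual for adaptive channel discrimination [22]. Let $\mathbb Q$ be the law whose intensity $\bar g$ is the logarithmic mean of $g_+$ and $g_-$. By (6), under $\mathbb Q$,

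$$
\ln\frac{d\mathbb Q}{d\mathbb P_\pm}=\int_0^1\mathcal C(g_+,g_-)\,dt+\mathcal M_\pm,
$$

where $\mathcal M_\pm$ has mean zero and variance $\mathbb E_{\mathbb Q}\int\bar g\ln^2(\bar g/g_\pm)\,dt$. We always have $g_\pm\ge R$ and $|\sqrt{g_+}-\sqrt{g_-}|\le2\kappa\beta$. Consequently,

$$
\bar g\ln^2\frac{\bar g}{g_\pm}\le(g_+-g_-)\ln\frac{g_+}{g_-}\le16M\Big(1+\frac1\varrho\Big).
$$

Lemma 2 and the homogeneity of $\mathcal C$ give $\mathcal C(g_+,g_-)\le\kappa^2M\mathcal C_0$, where $\mathcal C_0=\mathcal C((2+\varrho)^2,\varrho^2)$.

By Chebyshev's inequality, with $\mathbb Q$-probability at least $1/2$, both log-likelihood ratios are at most $\kappa^2M\mathcal C_0+O(\sqrt M)$. This holds uniformly over receivers. Hence

$$
P_{\rm FB}\ge\tfrac12\min(p_0,p_1)\exp\big(-\Gamma-\kappa^2M\mathcal C_0-O(\sqrt M)\big).
$$

It follows that $E_{\rm FB}\le(1-\kappa)^2/N+\kappa^2G$, and $\kappa=1/(1+NG)$ gives (7).

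For (8), choose $\varrho^2=N/\theta^2$. Then the logarithmic mean in (6) is $4/\theta+O(\theta^{-2}\ln\theta)$, so $G$ equals (8). Choosing $u=\ln\theta$ in (5) gives the same expansion as a lower bound. Since ODTD is a feedback receiver with constant local field, both exponents equal (8). ∎

Theorem 2 shows that the optimality of Dolinar's architecture does not survive weak thermal noise. Feedback changes neither of the two leading terms of the ODTD exponent.

## IV. Alternately Displaced Detection

### A. Receiver Structure

ADD uses an ancilla with orthonormal states $|0\rangle,|+\rangle,|-\rangle$. A *stage* displaces the mode by $\mp\beta$, rotates the ancilla according to the photon number, and undoes the displacement. It is therefore a unitary $\sum_n|n\rangle_\pm\langle n|_\pm\otimes\hat R_n$. The ancilla may be read and reset between stages, although we need this only for bounded signal power.

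Let $\hat R_\pm(\vartheta)$ be the rotation that takes $|0\rangle$ to $\cos\vartheta|0\rangle+\sin\vartheta|\pm\rangle$ and fixes $|\mp\rangle$. Define

$$
\Theta(x)=\arccos e^{-x},\qquad \Theta(\infty)=\pi/2.
$$

A *schedule* consists of a cutoff $K$ and numbers $0=t_0<t_1<\dots<t_L=\infty$. For $1\le j\le L$, define the stages

$$
\begin{aligned}
\hat U_j^+&=\hat I+\sum_{n\le K}|n\rangle_+\langle n|_+\otimes\Big[\hat R_+\big(\Theta(a_nt_j)-\Theta(a_nt_{j-1})\big)-\hat I\Big],\\
\hat U_j^-&=\hat I+\sum_{m\le K}|m\rangle_-\langle m|_-\otimes\Big[\hat R_-\big(\Theta(b_mt_j)-\Theta(b_mt_{j-1})\big)-\hat I\Big].
\end{aligned} \tag{10}
$$

The receiver operates as follows.

1. Prepare the ancilla in $|0\rangle$.
2. For $j=1,\dots,L$, apply $\hat U_j^+$ and then $\hat U_j^-$.
3. Read the ancilla. If the outcome is $\pm$, decide "$\pm$".
4. If the outcome is $0$, displace by $\beta$ and count photons. Decide "$+$" if the count is at most $K$, and "$-$" otherwise.

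Step 4 is a Kennedy threshold test with the decision *reversed*. To first order in the overlaps, a state that the pulses leave behind lies near the signal that was not sent.

### B. Error Probability for a Given Schedule

Let $\hat\Pi_\pm$ project onto the span of $\{|n\rangle_\pm:n\le K\}$, and put $\omega=\|\hat\Pi_+\hat\Pi_-\|$. As a device for the calculation, let $T_n$ and $T'_m$ be independent exponential variables with rates $a_n$ and $b_m$. Let $\bar t$ denote $t$ rounded up to the schedule, and define

$$
f_{nm}=\Pr(T_n\le\bar T'_m),\qquad \Xi=\sum_{n,m\le K}|s_{nm}|^2(a_n+b_m)(f_{nm}-f_{nm}^*). \tag{11}
$$

Since $f^*_{nm}=\Pr(T_n\le T'_m)$, we have $0\le f_{nm}-f^*_{nm}\le1$.

**Theorem 3.** *For every $M$, $N$ and schedule, the error probability of ADD satisfies*

$$
P_e\le\big[1+\pi(2L+1)\omega\big]^2(H+\Xi)+q^{K+1}. \tag{12}
$$

*Proof.* Input levels above $K$ have total probability $q^{K+1}$, and we count them as errors.

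Consider the input $|m\rangle_-$ with $m\le K$. We write the joint state after round $j$ as

$$
|m\rangle_-\otimes\hat R_-\big(\Theta(b_mt_j)\big)|0\rangle+\chi_j+e_j,
$$

where $\chi_0=e_0=0$ and

$$
\begin{aligned}
\chi_j&=\hat U_j^+\chi_{j-1}+e^{-b_mt_{j-1}}(\hat U_j^+-\hat I)|m\rangle_-|0\rangle,\\
e_j&=\hat U_j^-\hat U_j^+e_{j-1}+(\hat U_j^--\hat I)\chi_j.
\end{aligned}
$$

This decomposition is exact, because $\hat U_j^+$ acts trivially on the ancilla state $|-\rangle$. Each $\chi_j$ lies in the range of $\hat\Pi_+$, so

$$
\|e_L\|\le2\omega\sum_j\|\chi_j\|.
$$

With $\Theta_i=\Theta(a_nt_i)$, the first recursion has the solution

$$
\chi_j=\sum_{n\le K}s_{nm}|n\rangle_+\otimes\sum_{i\le j}e^{-b_mt_{i-1}}\big[\hat R_+(\Theta_j-\Theta_{i-1})-\hat R_+(\Theta_j-\Theta_i)\big]|0\rangle. \tag{13}
$$

For $j=L$ we have $\Theta_L=\pi/2$, and the $|+\rangle$ component of the inner sum is

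$$
\sum_ie^{-b_mt_{i-1}}\big(e^{-a_nt_{i-1}}-e^{-a_nt_i}\big)=f_{nm}. \tag{14}
$$

For any $j$, the inner sum has norm at most

$$
\sum_ie^{-b_mt_{i-1}}(\Theta_i-\Theta_{i-1})=\mathbb E\,\Theta(a_n\bar T_m').
$$

The inequality $\Theta\le\frac\pi2\sin\Theta$ gives $\Theta(x)^2\le\frac{\pi^2}2(1-e^{-x})$. By Jensen's inequality, the square of this norm is at most $\frac{\pi^2}2f_{nm}$. Therefore

$$
\|\chi_j\|^2\le V_m^2\triangleq\frac{\pi^2}{2}\sum_{n\le K}|s_{nm}|^2f_{nm}.
$$

The leading term ends as $|m\rangle_-|-\rangle$ and is decided correctly. The $|0\rangle$ component of $\chi_L$ lies in the range of $\hat\Pi_+$, so step 4 misclassifies it with amplitude at most $\omega V_m$. The square root of the conditional error probability is thus at most

$$
\Big(\sum_{n\le K}|s_{nm}|^2f_{nm}^2\Big)^{1/2}+(2L+1)\omega V_m. \tag{15}
$$

For the input $|n\rangle_+$, exchange the roles of the two signals. The stage $\hat U_i^-$ now follows $\hat U_i^+$, so the coefficient of the source term is $e^{-a_nt_i}$. In place of (14) we obtain

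$$
\sum_ie^{-a_nt_i}\big(e^{-b_mt_{i-1}}-e^{-b_mt_i}\big)=\Pr(T_n>\bar T'_m)=1-f_{nm}.
$$

The inner sum now has norm at most $\mathbb E\,\Theta(b_m\underline T_n)$, where $\underline T_n$ is $T_n$ rounded down, and $\mathbb E(1-e^{-b_m\underline T_n})=1-f_{nm}$. The remainder obeys the same estimate as before. The $|0\rangle$ component of the first-order term lies in the range of $\hat\Pi_-$, so step 4 decides it correctly. Hence (15) holds with $1-f_{nm}$ in place of $f_{nm}$ and with the sums taken over $m$.

Dropping the indices, we have

$$
\begin{aligned}
bf^2+a(1-f)^2&=\frac{ab}{a+b}+(a+b)(f-f^*)^2,\\
bf+a(1-f)&=\frac{2ab}{a+b}+(b-a)(f-f^*).
\end{aligned}
$$

When multiplied by $|s_{nm}|^2$ and summed over $n,m\le K$, these are at most $H+\Xi$ and $2(H+\Xi)$, respectively. Minkowski's inequality, with the weights $b_m$ and $a_n$, now gives (12). ∎

### C. Attaining the Helstrom Bound

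Theorem 3 leaves only the choice of the schedule. The sum $H$ is concentrated on a window of about $\sqrt M$ photon numbers, so fine steps are needed only there. Define

$$
\delta=\tfrac15\Big(8\tanh\frac\theta8-E_Q\Big)>0,\qquad K=\Big\lceil\frac{(E_Q+\delta)M}{\theta}\Big\rceil,\qquad x_*=\frac{M\theta}{\cosh^2(\theta/4)},
$$

and put $w=\min(a_K,b_K)$. For a step parameter $h\in(0,1]$, let

$$
t_j=e^{x_j},\qquad x_1=0,\qquad x_{j+1}=x_j+\ell(x_j),\qquad \ell(x)=h\Big[1+\frac{(x-x_*)^2}{M}\Big]. \tag{16}
$$

We stop at the first point that satisfies $x_j\ge2\ln(1/w)$, call its index $L-1$, and set $t_L=\infty$.

**Theorem 4.** *Fix $N>0$ and the priors.*

*(i) There are constants $C,c,h_0,M_0>0$ such that, for $M\ge M_0$ and $e^{-cM}\le h\le h_0$, the schedule (16) has $L\le2+5\sqrt M/h$ rounds and*

$$
H\le P_H\le P_e\le(1+Ch)H. \tag{17}
$$

*(ii) For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every $M>0$, an ADD receiver with at most $C_\varepsilon(1+\sqrt M)$ stages achieves $P_e\le(1+\varepsilon)P_H$.*

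*Proof.* We prove (i) in four steps and then deduce (ii).

*1) Number of rounds.* Both $x_*$ and $\ln(1/w)$ are $O(M)$. Hence $|x-x_*|\le C_1M$ on $[0,x_{L-1}]$, with $C_1$ independent of $h$. If $h_0\le1/(4C_1)$, then $|\ell'|\le1/2$ on this interval, and so

$$
\tfrac12\ell(x_j)\le\ell(x)\le\tfrac32\ell(x_j)\qquad\text{for }x\in[x_j,x_{j+1}]. \tag{18}
$$

Each of these $L-2$ cells contributes at least $2/3$ to $\int_{\mathbb R}dx/\ell(x)=\pi\sqrt M/h$. This gives the bound on $L$.

*2) Cutoff and overlap.* By the choice of $K$, we have $q^K\le e^{-(E_Q+\delta)M}$. Lemma 1 with $x=y=q^{1/4}$ gives

$$
\omega^2\le\sum_{n,m\le K}|s_{nm}|^2\le\frac{q^{-K/2}e^{-4M\tanh(\theta/8)}}{1-\sqrt q}\le Ce^{-2\delta M}. \tag{19}
$$

*3) Concentration.* Define

$$
\mathcal D(t)=t^2\sum_{n,m}|s_{nm}|^2a_nb_m(a_n+b_m)e^{-(a_n+b_m)t}.
$$

Then $\int_{\mathbb R}e^{\zeta x}\mathcal D(e^x)\,dx=\Gamma(2+\zeta)H(\zeta)$, where $\Gamma(\cdot)$ is the gamma function and $H(\zeta)$ is defined in Lemma 1. In particular, $\mathcal D(e^x)/H$ is the density of a random variable $X$.

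The function $4M\tanh\frac{(1-\zeta)\theta}4$ has derivative $-x_*$ at $\zeta=0$. Its second derivative is at most $M\theta^2/4$ in absolute value. Lemma 1 therefore gives

$$
\mathbb E\,e^{\zeta(X-x_*)}\le Ce^{M\theta^2\zeta^2/8},\qquad|\zeta|\le\tfrac12.
$$

Put $c_1=\min\{1/(2C_1),4/\theta^2\}$. Markov's inequality with $\zeta=\pm c_1z/M$ yields

$$
\Pr(|X-x_*|\ge z)\le Ce^{-c_1z^2/(2M)},\qquad0\le z\le C_1M. \tag{20}
$$

*4) Rounding error.* We split $f_{nm}-f_{nm}^*=\Pr(T'_m<T_n\le\bar T'_m)$ according to the position of $T'_m$.

On $T'_m\le t_1=1$, the probability is at most $a_nb_m$. Since $a_n+b_m\le1$, Lemma 1 bounds the contribution to $\Xi$ by $e^{-4M\tanh(\theta/2)}$.

On $T'_m>t_{L-1}$, the probability is $\frac{b_m}{a_n+b_m}e^{-(a_n+b_m)t_{L-1}}$. Since $t_{L-1}\ge w^{-2}$, the contribution is at most $e^{-1/w}\le w\le q^K$.

On the remaining cells, we use $\Pr(t<T_n\le\bar t)\le a_n(\bar t-t)e^{-a_nt}$. By (18), $\bar t/t\le e^{2\ell(\ln t)}$. The contribution is therefore at most

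$$
\int_{t_1}^{t_{L-1}}\Big(\frac{\bar t}{t}-1\Big)\mathcal D(t)\frac{dt}t\le H\,\mathbb E\Big[\big(e^{2\ell(X)}-1\big)\mathbf 1_{\{|X-x_*|\le C_1M\}}\Big].
$$

By convexity in $h$,

$$
e^{2\ell(X)}-1\le\frac{h}{h_0}\exp\Big(2h_0\Big[1+\frac{(X-x_*)^2}M\Big]\Big).
$$

If also $h_0\le c_1/8$, then (20) bounds this contribution by $ChH$.

Recall that $H\ge C^{-1}M^{-1/2}e^{-E_QM}$ and $4\tanh(\theta/2)>E_Q$. For sufficiently small $c$ and $h\ge e^{-cM}$, each of

$$
L\omega,\qquad q^K/H,\qquad e^{-4M\tanh(\theta/2)}/H
$$

is at most $Ce^{-cM}\le Ch$. Substitution into (12), together with (1), proves (i).

To prove (ii), take $h=\min(h_0,\varepsilon/C)$ in (i). This covers all $M$ above some $M_\varepsilon$. For $M\le M_\varepsilon$, the term $n=m=0$ in (1) gives $P_H\ge p_0p_1(1-q)e^{-4M_\varepsilon}$. It therefore suffices to reach any prescribed *additive* accuracy with a number of stages independent of $M$. We do so by the standard product formula [23] and a majority vote.

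Let $\hat\Delta=p_1\hat\rho_+-p_0\hat\rho_-$ and $\hat Y=|+\rangle\langle-|-|-\rangle\langle+|$, and let $J$ be an odd integer. The operators $e^{p_1\hat\rho_+\otimes\hat Y/(2J^2)}$ and $e^{-p_0\hat\rho_-\otimes\hat Y/(2J^2)}$ are both stages. Alternating them $J^2$ times gives $e^{\hat\Delta\otimes\hat Y/2}$ within $J^{-2}$ in operator norm.

Prepare the ancilla in $(|+\rangle+|-\rangle)/\sqrt2$, apply this unitary, and read the ancilla. Ideally, an eigenvector of $\hat\Delta$ with eigenvalue $\lambda$ is undisturbed and gives "$+$" with probability $(1+\sin\lambda)/2$. By Hoeffding's inequality, the majority of $J$ repetitions has the wrong sign with probability at most $e^{-J\sin^2\lambda/2}$. Such a mistake adds $|\lambda|$ to the error, and $|\lambda|e^{-J\sin^2\lambda/2}\le J^{-1/2}$ for $|\lambda|\le1$.

Since $-p_0\hat\rho_-\le\hat\Delta\le p_1\hat\rho_+$, the $i$th largest eigenvalue of each sign has modulus at most $q^i$, counting from $i=0$. Hence

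$$
P_e-P_H\le2\sum_{i\ge0}\min(q^i,J^{-1/2})+\frac2J.
$$

The right side tends to zero as $J\to\infty$ and does not depend on $M$. This proves (ii). ∎

Theorem 4 shows that a strong signal needs only $O(\sqrt{N_s}/\varepsilon)$ stages, and that their angles are obtained without diagonalizing $\hat\Delta$. Taking $h=e^{-cM}$ also shows that the series (2) equals the Helstrom bound up to an exponentially small relative error. This supplies a rigorous remainder for an expansion in small overlaps, an approach that goes back to [10].

## V. Comparison of the Receivers

Table I lists the error exponents per received photon for $\xi=1$. The entries are hand evaluations of the formulas above, and no simulation is involved. The feedback column is (7) with $\varrho^2=N/10$, rounded up.

**Table I. Error exponents**

| $N$ | Homodyne, $2/(2N+1)$ | ODTD, (5) | Any feedback receiver, (7) | ADD, $E_Q$ |
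|---|---|---|---|---|
| 0.1 | 1.67 | 1.77 | $\le2.00$ | 2.15 |
| 0.01 | 1.96 | 2.39 | $\le2.62$ | 3.28 |
| 0.001 | 2.00 | 2.70 | $\le2.86$ | 3.75 |

At each of these noise levels, ADD outperforms every Dolinar-type receiver by a factor that grows exponentially with the signal power.

For the parameters $\tau=0.99$, $\eta=0.72$ and $N_t=0.01$ used in [14], (5) gives an exponent of about $1.74$ per signal photon $N_s$. This is close to the value $1.78$ fitted there over a finite range. For the same received states, ADD gives about $2.41$.

## VI. Conclusion

We determined the exact error exponent of ODTD and proved that it falls short of the quantum limit at every positive thermal noise level. We also proved that feedback does not remove this loss under weak noise. We then constructed ADD and proved that it attains the Helstrom bound within any factor $1+\varepsilon$, at every signal power, with $O(1+\sqrt{N_s})$ stages.

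The results have three limitations. First, the stages are assumed ideal, and each one addresses many photon numbers in parallel; gate errors would have to be small compared with $P_H$. Second, the constants in Theorem 4 depend on the noise level and are not optimized, and we have not shown that $\sqrt{N_s}$ stages are necessary. Third, (7) does not separate feedback receivers from the quantum limit under strong noise.

## Appendix: Proofs of the Overlap and Monotonicity Properties

**Lemma 1.** *For complex $x,y$ with $|x|,|y|<1$,*

$$
\sum_{n,m}x^ny^m|s_{nm}|^2=\frac1{1-xy}\exp\Big(-4M\frac{(1-x)(1-y)}{1-xy}\Big). \tag{21}
$$

*Let $H(\zeta)=\sum_{n,m}|s_{nm}|^2a_nb_m(a_n+b_m)^{-1-\zeta}$. Then $H(0)=H$ is given by (2), and for $M\ge1$ and $|\zeta|\le\frac12$,*

$$
C^{-1}\le H(\zeta)\sqrt M\exp\Big(4M\tanh\frac{(1-\zeta)\theta}4\Big)\le C. \tag{22}
$$

*Proof.* For $0<x,y<1$, the left side of (21), multiplied by $(1-x)(1-y)$, is the trace of the product of two displaced thermal states. By the $P$-representation, it equals $\mathbb E\,e^{-|\alpha-\alpha'|^2}$, where $\alpha-\alpha'$ is complex Gaussian with mean $2\beta$ and variance $\frac x{1-x}+\frac y{1-y}$. The Gaussian integral gives (21), and analytic continuation extends it to complex arguments.

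Put $x=e^{-\sigma-i\varphi}$ and $y=e^{-\sigma+i\varphi}$, and take Fourier coefficients in $\varphi$. This gives

$$
\sum_{m-n=d}e^{-\sigma(n+m)}|s_{nm}|^2=\frac{e^{-4M\coth\sigma}}{1-e^{-2\sigma}}\,I_d\Big(\frac{4M}{\sinh\sigma}\Big).
$$

For $d=m-n$, we also have

$$
\frac{a_nb_m}{(a_n+b_m)^{1+\zeta}}=(a_nb_m)^{(1-\zeta)/2}\Big[2\cosh\tfrac12\Big(d\theta+\ln\frac{p_1}{p_0}\Big)\Big]^{-1-\zeta}.
$$

Take $\sigma=(1-\zeta)\theta/2$ and sum over $d$. At $\zeta=0$ this is (2).

For (22), use $I_d\le I_0$ for the upper bound and keep only $d=0$ for the lower bound. The function $\sqrt z\,e^{-z}I_0(z)$ lies between positive constants when $z$ is bounded away from zero, and $\coth\sigma-1/\sinh\sigma=\tanh(\sigma/2)$. This proves (22). ∎

**Lemma 2.** *If $x,y\ge\varrho>0$ and $|x-y|\le2$, then $\mathcal C(x^2,y^2)\le\mathcal C((2+\varrho)^2,\varrho^2)$.*

*Proof.* By symmetry, assume $x>y$. The maximizer in (6) makes $x^{2s}y^{2-2s}$ equal to the logarithmic mean of $x^2$ and $y^2$. This mean is at least $xy$, so the maximizer satisfies $s\ge1/2$.

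Fix such an $s$ and let $\Phi=sx^2+(1-s)y^2-x^{2s}y^{2-2s}$. Then $\partial_x\Phi\ge0$ for $x\ge y$. Writing $x=ye^{z}$ with $z\ge0$, we obtain

$$
(\partial_x+\partial_y)\Phi=4ye^{sz}\big[s\sinh((1-s)z)-(1-s)\sinh(sz)\big]\le0,
$$

because $\sinh(t)/t$ is increasing. Thus $\Phi$ does not decrease when we first lower $x$ and $y$ together until $y=\varrho$, and then raise $x$ to $2+\varrho$. ∎
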